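\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The sharp convexity bound from the\\ maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Write $s=\sigma+it$, and consider a Dirichlet series $F(s)$ which
converges absolutely for $\sigma>1$, and for which $(s-1)^mF(s)$
continues to an entire function of finite order, for some integer
$m\ge 0$. We ask for a functional equation
\begin{equation}\label{fe}
\gamma(s)F(s)=\overline{\gamma(1-\overline{s})F(1-\overline{s})},\qquad
\gamma(s)=\eta Q^s\prod_{j=1}^k\Gamma(\lambda_js+\mu_j+i\nu_j),
\end{equation}
in which $|\eta|=1$, the numbers $Q,\lambda_j,\mu_j$ are positive, and
the $\nu_j$ are real. The associated conductor is
\[C=Q\prod_{j=1}^k(1+|\nu_j|)^{\lambda_j}.\]
All implied constants in this note may depend on $m$, $k$, the
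$\lambda_j$ and the $\mu_j$, but on nothing else.

The classical convexity argument bounds $F(1/2)$ by $C^{1/2+\delta}$
times the supremum of $|F|$ on the line $\sigma=1+\delta$. This supremum
may blow up as $\delta$ decreases, so that one cannot simply let
$\delta$ tend to zero. Heath-Brown \cite{HB} showed that the exponent
$1/2$ is nevertheless admissible when $F$ has an Euler product. Our
purpose is to give a short proof of his theorem, using only the maximum
modulus principle and Stirling's formula.

\begin{theorem}
Let $F$ be as above, and assume that
\begin{equation}\label{euler}
\log F(s)=\sum_n b_nn^{-s}\qquad(\sigma>1),
\end{equation}
the series being absolutely convergent. Put $B=\sum_n|b_n|n^{-3/2}$. Then
\[F(1/2)\ll C^{1/2}e^{3B}.\]
\end{theorem}

This contains Theorem 1 of \cite{HB}, which is stated with $e^{4B}$ in
place of $e^{3B}$. The proof in \cite{HB} ends with a more precise
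inequality, and we shall recover that too, in a remark after the main
argument.

The idea is to divide $F(s)$ by
$F(s+1)\overline{F(2-\overline{s})}$. On either edge of the critical
strip one factor of this product has modulus $|F(1+it)|$, and cancels
exactly the quantity that we are unable to estimate. The other factor is
evaluated on the line with real part $2$, and at the centre both factors
are evaluated at $3/2$. In these places (\ref{euler}) gives all the
control we need.
\bigskip

The earlier proofs known to us all bound $\log|F(1/2)|$ by a Poisson
integral over the edges of a strip. Heath-Brown establishes a Jensen
formula for this purpose by means of the Hadamard factorization.
Soundararajan and Thorner \cite[\S 5]{ST} observe that the formula
follows from a conformal map to the disc. Thorner and Zaman
\cite[Proposition 2.10]{TZ}, who treat Dirichlet $L$-functions, quote the
resulting inequality from interpolation theory, where it goes back to
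Hirschman \cite{Hi}. In each case one must then integrate Stirling's
formula against the kernel, and integrate (\ref{euler}) termwise using
the Fourier transform of $1/\cosh t$. The argument below needs neither
the Poisson inequality nor either integration. On the other hand it does
not exhibit the contribution of the zeros, on which the weak subconvexity
bound of \cite{ST} depends.

Multiplying by an auxiliary function whose modulus is known on the
boundary is of course an old device, due to Phragm\'en and Lindel\"of
\cite{PL}; for its use with $L$-functions see Rademacher \cite{Ra} and
Fiori \cite{Fi}. Moreover the value at $3/2$ already appears in the
bounds of \cite{ST} and \cite{TZ}, as an outcome of the integration. What
we add is the observation that translates of $F$ itself will serve as the
auxiliary function.
\bigskip

Fix $\delta\in(0,1/2]$, and let $S$ be the strip
$-\delta\le\sigma\le1+\delta$, of width $h=1+2\delta$. We use the maximum
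modulus principle in the following standard form, whose brief proof is
included at the end.

\begin{lemma}
Let $f$ be regular on $S$, with $|f(s)|\le K\exp(|s|^K)$ there for some
$K>0$. If $|f(s)|\le M(1+|t|)^A$ on both edges of $S$, then
\[|f(x)|\le c(A)M\qquad(0\le x\le1),\]
where $c(A)$ depends on $A$ alone.
\end{lemma}

We now prove the theorem. By (\ref{euler}), both $F$ and $1/F$ are
regular for $\sigma>1$ and bounded for $\sigma\ge1+\delta$, and
\begin{equation}\label{triv}
e^{-B}\le|F(s)|\le e^B\qquad(\sigma\ge3/2).
\end{equation}
Define
\[D(s)=F(s+h)\,\overline{F(1+h-\overline{s})},\qquad
f(s)=(s-1)^m\,\frac{C^sF(s)}{D(s)}.\]
For $s\in S$ the points $s+h$ and $1+h-\overline{s}$ have real part at
least $1+\delta$. Hence $1/D$ is regular and bounded on $S$, and $f$
satisfies the regularity and growth conditions of the lemma. When $s$
lies on either edge of $S$ these two points are $1+\delta+it$ and
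$2+3\delta+it$, in some order. Thus on both edges we have
\begin{equation}\label{den}
|D(s)|=|F(1+\delta+it)F(2+3\delta+it)|\ge e^{-B}|F(1+\delta+it)|.
\end{equation}

Set $d=2\sum_j\lambda_j$. We claim that, again on both edges,
\begin{equation}\label{num}
C^sF(s)\ll C^{1+\delta}(1+|t|)^d\,|F(1+\delta+it)|.
\end{equation}
On the right edge there is nothing to prove. On the left edge (\ref{fe})
gives
\[|C^sF(s)|=C^{-\delta}
\left|\frac{\gamma(1+\delta+it)}{\gamma(-\delta+it)}\right|
|F(1+\delta+it)|.\]
By Stirling's formula, $|\Gamma(\alpha+iv)/\Gamma(\beta+iv)|$ is at most
a constant times $(1+|v|)^{\alpha-\beta}$ for all real $v$, uniformly for
$\alpha$ and $\beta$ in compact subsets of $(0,\infty)$ and $\R$
respectively. (For bounded $v$ recall that $1/\Gamma$ is entire.) Since
$h\le2$, it follows that
\[\frac{\gamma(1+\delta+it)}{\gamma(-\delta+it)}
\ll Q^h\prod_{j=1}^k(1+|\nu_j+\lambda_jt|)^{\lambda_jh}
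\ll C^h(1+|t|)^d\]
uniformly in $\delta$. As $h-\delta=1+\delta$, this proves (\ref{num}).

On dividing (\ref{num}) by (\ref{den}) the factor $|F(1+\delta+it)|$
disappears, leaving $f(s)\ll C^{1+\delta}e^B(1+|t|)^{m+d}$ on both edges.
The lemma therefore gives $f(1/2)\ll C^{1+\delta}e^B$. Since
$D(1/2)=|F(3/2+2\delta)|^2\le e^{2B}$ by (\ref{triv}), we obtain
\[|F(1/2)|=2^mC^{-1/2}D(1/2)|f(1/2)|\ll C^{1/2+\delta}e^{3B}.\]
The implied constant is independent of $\delta$, so we may let
$\delta\to0$. This proves the theorem.
\bigskip

We make two remarks, neither of which is needed for the theorem. Firstly,
the lemma bounds $f(x)$ for every $x\in(0,1)$, and in (\ref{den}) we may
replace $B$ by $\sum_n|b_n|n^{-2}$. Letting $\delta\to0$ as before, we
find that
\[(1-x)^mF(x)\ll C^{1-x}\,|F(1+x)F(2-x)|\,
\exp\Big\{\sum_n|b_n|n^{-2}\Big\}\]
uniformly for $0<x<1$. For comparison, Lu, Zaman and Zhao
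\cite[\S 5]{LZZ} obtain explicit bounds for Dirichlet $L$-functions on
the lines $\sigma=3/4$, $7/8$ and $15/16$ by iterating the Poisson
integral argument.

Secondly, the cancellation on the edges can be made complete by using
\[D_1(s)=\exp\Big\{\sum_n
\frac{b_nn^{-s}+\overline{b_n}\,n^{s-1}}{1+n^h}\Big\}\]
instead of $D(s)$. The series is regular for
$-2\delta<\sigma<1+2\delta$, and is bounded on $S$, where its terms have
modulus at most $2|b_n|n^{-1-\delta}$. The real part of the $n$-th
numerator is $(n^{-\sigma}+n^{\sigma-1})\Re(b_nn^{-it})$, and on both
edges $n^{-\sigma}+n^{\sigma-1}=n^{-1-\delta}(1+n^h)$. Hence
$|D_1(s)|=|F(1+\delta+it)|$ there, and the same proof gives
$F(1/2)\ll C^{1/2+\delta}D_1(1/2)$. By dominated convergence as
$\delta\to0$ we deduce that
\[F(1/2)\ll C^{1/2}
\exp\Big\{2\sum_n\frac{\Re(b_n)}{n^{3/2}+n^{1/2}}\Big\}
\le C^{1/2}e^{2B},\]
which is the more precise inequality from \cite{HB} mentioned above.
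\bigskip

It remains to prove the lemma. Put $g(s)=f(s)\exp(-\cos s)$ and
$\kappa=\cos(3/2)>0$. Throughout $S$ we have $|\sigma|\le3/2<\pi/2$,
whence
\[\Re(\cos s)=\cos\sigma\cosh t\ge\kappa\cosh t.\]
Thus $g(s)\to0$ uniformly in $S$ as $|t|\to\infty$, while on the edges
\[|g(s)|\le c_0(A)M,\qquad
c_0(A)=\sup_{t\in\R}\,(1+|t|)^Ae^{-\kappa\cosh t}<\infty.\]
Applying the maximum modulus principle to the rectangle $s\in S$,
$|t|\le T$, and letting $T\to\infty$, we see that $|g(s)|\le c_0(A)M$ on
the whole of $S$. For $0\le x\le1$ we have $|f(x)|\le e|g(x)|$, so the
lemma holds with $c(A)=e\,c_0(A)$.

\begin{thebibliography}{9}

\bibitem{Fi} A. Fiori, A note on the Phragm\'en--Lindel\"of theorem,
arXiv:2502.13282.

\bibitem{HB} D.R. Heath-Brown, Convexity bounds for $L$-functions,
{\em Acta Arith.}, 136 (2009), 391--395.

\bibitem{Hi} I.I. Hirschman, Jr., A convexity theorem for certain groups
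of transformations, {\em J. Analyse Math.}, 2 (1953), 209--218.

\bibitem{LZZ} R.F. Lu, A. Zaman and H. Zhao, Numerical computations
concerning Landau--Siegel zeros, arXiv:2602.03626.

\bibitem{PL} E. Phragm\'en and E. Lindel\"of, Sur une extension d'un
principe classique de l'analyse et sur quelques propri\'et\'es des
fonctions monog\`enes dans le voisinage d'un point singulier,
{\em Acta Math.}, 31 (1908), 381--406.

\bibitem{Ra} H. Rademacher, On the Phragm\'en--Lindel\"of theorem and
some applications, {\em Math. Z.}, 72 (1959), 192--204.

\bibitem{ST} K. Soundararajan and J. Thorner, Weak subconvexity without a
Ramanujan hypothesis (with an appendix by F. Brumley),
{\em Duke Math. J.}, 168 (2019), 1231--1268; arXiv:1804.03654.

\bibitem{TZ} J. Thorner and A. Zaman, An explicit version of Bombieri's
log-free density estimate and S\'ark\"ozy's theorem for shifted primes,
{\em Forum Math.}, 36 (2024); arXiv:2208.11123.

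\end{thebibliography}

\end{document}
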